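# A short proof of the universal property of prismatic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holeman proved that derived prismatic cohomology relative to a prism $(A,I)$ is left adjoint to reduction modulo $I$ on complete derived $\delta$-$A$-algebras. We give a short proof. The left adjoint sends a polynomial ring to the free derived $\delta$-algebra on a two-term complex. Excisive functors satisfy descent along every map, and this identifies that free algebra with a Čech–Alexander complex. The comparison uses no infinitesimal cohomology, cotangent complexes, prismatic envelopes or Hodge–Tate comparison.

## 1. The theorem

Fix a prism $(A,I)$ and put $\bar A=A/I$ and $J=(p,I)$. "Complete" means derived $J$-complete. Let $\mathrm{DAlg}_{\bar A}$ be the $\infty$-category of derived commutative $\bar A$-algebras, which need not be connective. Let $\widehat{\mathcal D}_A$ be the $\infty$-category of complete derived $\delta$-$A$-algebras, defined in §2.

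For an ordinary $\bar A$-algebra $R$, let $\mathrm{Pr}(R/A)$ be the category of prisms $(B,IB)$ over $(A,I)$ equipped with an $\bar A$-algebra map $R\to B/IB$. *Derived prismatic cohomology* is the functor from animated $\bar A$-algebras to complete $A$-complexes that preserves sifted colimits and is given on finitely generated polynomial algebras by
$$\Delta_{R/A}=\lim_{B\in \mathrm{Pr}(R/A)}B. \tag{1}$$
See [BS, Construction 7.6] and [BL1, §4.1]. The limit is the cohomology of the prismatic site by [BS, Corollary 3.12], and $\Delta_{R/A}$ depends only on the $p$-completion of $R$. Taking the same limits and colimits in $\widehat{\mathcal D}_A$ makes it a derived $\delta$-ring. By Lemma 4, this does not change the underlying complex.

Bhatt and Scholze take $A$ and all $B$ to be bounded. If $A$ is unbounded, we allow all $B$. For bounded $A$, our proof works with either convention.

**Theorem** (Holeman [H, Theorems 1.1.3 and 3.3.7]). *The functor*
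$$\widehat{\mathcal D}_A\to \mathrm{DAlg}_{\bar A},\qquad B\mapsto \bar B=B\otimes_A\bar A,$$
*has a left adjoint $L$. Moreover:*

**(a)** *For every animated $\bar A$-algebra $R$, there is a canonical equivalence $L(R)\to\Delta_{R/A}$ in $\widehat{\mathcal D}_A$, natural in $R$.*

**(b)** *For every $R\in\mathrm{DAlg}_{\bar A}$, one has $L(R)\simeq \mathrm{Env}_I\big(\mathrm{Free}^\delta_A(F_H^\star\Pi_{R/A})\big)$.*

The functors in (b) are recalled in §7. Since $\bar B$ is always $p$-complete, $L$ remains a left adjoint when restricted to $p$-complete algebras. That is the formulation in [H]. Part (b) is formal, and the substance is (a).

**Previous work.** Bhatt and Scholze proved a universal property for quasiregular semiperfectoid rings [BS, Proposition 7.10]. Bhatt and Lurie proved a related affineness theorem for the relative prismatization [BL2, Theorem 7.17]. The only proof of the full theorem that I know is Holeman's. It has four main steps:

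1. Compare filtered envelopes with prismatic envelopes of regular sequences, whose prismatic cohomology is computed in [BS, Example 7.9].
2. Construct Katz–Oda, vertical and conjugate filtrations from Antieau's infinitesimal cohomology [An].
3. Deduce a descent statement from descent for the cotangent complex.
4. Transfer that statement to $\delta$-rings using a theory of non-linear right-left Kan extensions.

**What is new.** We replace these four steps by one statement about modules, Proposition 5: *the free derived $\delta$-$A$-algebra functor satisfies descent along any map $M\to N$ whose target and cofibre are finite projective.* For $R=\bar A[x]$ we apply it to
$$M=\mathrm{fib}(A\to I^{-1})\longrightarrow N=A.$$
After completion, the free algebra on $M$ is $L(R)$, and the free algebras on the Čech conerve form a Čech–Alexander complex for (1).

Holeman observed that $L(\bar A[x])$ is free [H, Example 3.3.4], but did not use this in his proof. The map $M\to N$ is the algebraic counterpart of the presentation of the prismatized affine line as $W/IW$, due to Drinfeld and Bhatt–Lurie (see [BL2]). Computing polynomial functors by cosimplicial resolutions goes back to Illusie and to Brantner–Mathew [BM], and it also enters Holeman's fourth step.

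We take only definitions from [H]. The foundational facts about derived $\delta$-rings that we need are proved here.

## 2. Standard facts and definitions

Tensor products are derived, and are over $\mathbb Z_p$ unless marked. We grade homologically, so *coconnective* means $\pi_i=0$ for $i>0$. For a ring $\Lambda$, let $\mathrm{Fr}_\Lambda$ be the category of finite free $\Lambda$-modules.

**(F1) Excisive functors** [HA, §§6.1.1, 6.1.3], [R, §4.2]. A functor is *$k$-excisive* if it sends strongly cocartesian $(k+1)$-cubes to cartesian cubes. It is then $m$-excisive for all $m\ge k$. We call it *excisive* if it is $k$-excisive for some $k$. Composites of excisive functors between stable $\infty$-categories are excisive. So are tensor products of excisive functors to $D(\mathbb Z_p)$.

**(F2) Extension of functors** [HTT, 5.5.8.15], [R, 4.2.14–4.2.15]. Fix a cocomplete stable target. Restriction identifies sifted-colimit-preserving functors on $D(\Lambda)_{\ge0}$ with functors on $\mathrm{Fr}_\Lambda$. If a functor on $\mathrm{Fr}_\Lambda$ has *degree $\le k$*, meaning that its $(k+1)$-st cross effect vanishes, then its extension is $k$-excisive. Restriction from $D(\Lambda)$ to $D(\Lambda)_{\ge 0}$ is an equivalence on excisive sifted-colimit-preserving functors.

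**(F3) Derived rings** [R, §4.2]. The algebras over the monad $\mathrm{LSym}$ on $D(\mathbb Z_p)$ form a presentable $\infty$-category $\mathrm{DAlg}$. Limits and sifted colimits are computed on underlying complexes, and pushouts are tensor products. The connective objects are the animated $\mathbb Z_p$-algebras. We write $\mathrm{DAlg}_\Lambda=\mathrm{DAlg}_{\Lambda/}$.

**(F4) Completion** [St, Tag 091N]. A complex $X\in D(A)$ is complete if $\mathrm{RHom}_A(A[1/f],X)=0$ for all $f\in J$. The completion functor $X\mapsto\widehat X$ preserves limits. It inverts exactly the maps inverted by $-\otimes_AA/J$. Since $I$ is invertible, a complete $X$ satisfies $X\simeq\lim_k X\otimes_AA/I^k$.

**Derived $\delta$-rings.** Let $\Lambda$ be an ordinary $\delta$-ring, and let $P\in\mathrm{Fr}_\Lambda$ have basis $(x_j)$. The free $\delta$-$\Lambda$-algebra $\Lambda\{P\}$ is the polynomial ring on the elements $\delta^ix_j$ [BS, Lemma 2.11]. Give $\delta^ix_j$ weight $p^i$ and give $\Lambda$ weight $0$.

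The formulas for $\delta(x+y)$ and $\delta(xy)$ show that $\delta$ multiplies weights by $p$. Hence the grading
$$\Lambda\{P\}=\bigoplus_{k\ge0}\Lambda\{P\}_k$$
is functorial in $P$. The functor $\Lambda\{-\}_k$ has degree $\le k$, because a monomial of weight $k$ involves at most $k$ of the $x_j$.

Take $\Lambda=\mathbb Z_p$. By (F2), the endofunctor $\mathbb Z_p\{-\}_k$ of $\mathrm{Fr}_{\mathbb Z_p}$ extends to an excisive sifted-colimit-preserving endofunctor $T^k$ of $D(\mathbb Z_p)$. Put $T^{\le a}=\bigoplus_{k\le a}T^k$. On $\mathrm{Fr}_{\mathbb Z_p}$, substitution gives maps $T^{\le a}T^{\le b}\to T^{\le ab}$, which form a filtered monad. This structure extends uniquely to $D(\mathbb Z_p)$ by (F1) and (F2). The colimit
$$T=\bigoplus_k T^k$$
is therefore a monad [R, 4.1.4]. In the same way, the inclusions $\mathrm{Sym}^k\subset \mathbb Z_p\{-\}_k$ give a map of monads $\mathrm{LSym}\to T$.

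As in [H], a *derived $\delta$-ring* is a $T$-algebra. These form a presentable $\infty$-category $\mathcal D$, in which limits and sifted colimits are computed on underlying complexes. Its connective part is freely generated under sifted colimits by the $\delta$-rings $\mathbb Z_p\{P\}$ [HA, 4.7.3.18]. Its discrete objects are therefore the ordinary $\delta$-$\mathbb Z_p$-algebras.

Put $\mathcal D_A=\mathcal D_{A/}$, and let $\widehat{\mathcal D}_A$ be the full subcategory of complete objects. Let $T_A\colon D(A)\to\mathcal D_A$ be the left adjoint of the forgetful functor.

## 3. Excisive functors satisfy descent

The *Čech conerve* of a map $M\to N$ is the cosimplicial object with terms $N^m=N\sqcup_M\dots\sqcup_MN$, where there are $m+1$ copies of $N$. For complexes,
$$N^m\simeq N\oplus\mathrm{cofib}(M\to N)^{\oplus m}. \tag{2}$$
A functor $F$ *satisfies descent* along $M\to N$ if $F(M)\to\mathrm{Tot}\,F(N^\bullet)$ is an equivalence. We use the following fact repeatedly.

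$(*)$ *On cosimplicial complexes with coconnective terms, $\mathrm{Tot}$ commutes with direct sums and filtered colimits.*

Indeed, the partial totalization $\mathrm{Tot}_m$ is a finite limit, and the fibre of $\mathrm{Tot}\to\mathrm{Tot}_m$ lies in degrees $<-m$.

**Lemma 1.** *Let $\mathcal C$ have finite colimits, and let $F\colon\mathcal C\to D(\mathbb Z)$ be a direct sum of excisive functors. Then $F$ satisfies descent along every map $M\to N$ for which all $F(N^m)$ are coconnective.*

*Proof.* By $(*)$ we may assume that $F$ is $k$-excisive. For $S\subset\{0,\dots,m\}$, let $N^S$ be the coproduct under $M$ of copies of $N$ indexed by $S$. This is a strongly cocartesian $(m+1)$-cube with $N^\emptyset=M$. The cubical formula for partial totalizations [HA, 1.2.4.17] gives
$$\mathrm{Tot}_mF(N^\bullet)\simeq\lim_{S\neq\emptyset}F(N^S).$$
For $m\ge k$, the map from $F(M)$ to the right side is an equivalence by (F1). Take the limit over $m$. ∎

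Call a functor $F\colon D(\mathbb Z_p)\to D(\mathbb Z)$ *tame* if it preserves sifted colimits and, for all $P\in\mathrm{Fr}_{\mathbb Z_p}$ and $r\ge0$,

- $F(P[-r])$ is coconnective, and
- $F$ satisfies descent along $P[-r-1]\to0$.

**Lemma 2.**

1. *A direct sum of excisive sifted-colimit-preserving functors is tame if its values on $\mathrm{Fr}_{\mathbb Z_p}$ are discrete. In particular, $E\otimes T(-)$ is tame for every discrete $\mathbb Z_p$-module $E$.*
2. *Filtered colimits of tame functors are tame.*
3. *A map of tame functors that is an equivalence on $\mathrm{Fr}_{\mathbb Z_p}$ is an equivalence.*

*Proof.* The conerve of $P[-r-1]\to0$ has terms $P^{\oplus m}[-r]$. Limits of coconnective complexes are coconnective, so part 1 follows from Lemma 1 by induction on $r$. Part 2 follows from $(*)$.

In part 3, descent and induction on $r$ show that the map is an equivalence on every $P[-r]$. These objects generate $D(\mathbb Z_p)_{\ge-r}$ under sifted colimits, and every complex $X$ is $\mathrm{colim}_r\,\tau_{\ge-r}X$. ∎

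## 4. Coproducts and completion

The two lemmas of this section are foundational. The first is also in [H, §2.3], and its proof follows [R, 4.2.27]. For the analogue of the second without $\delta$-structures, see [Sa].

**Lemma 3.** *The forgetful functor $\mathcal D\to\mathrm{DAlg}$ preserves limits and colimits.*

*Proof.* It preserves limits, sifted colimits and the initial object $T(0)=\mathbb Z_p$. It remains to treat binary coproducts. Every $T$-algebra is a geometric realization of free ones, so it suffices to show that $T(X)\otimes T(Y)\to T(X\oplus Y)$ is an equivalence.

The pair $(X,Y)$ is a retract of $(X\oplus Y,X\oplus Y)$, so we may take $X=Y$. Both sides are then tame functors of $X$, by (F1) and Lemma 2(1). For finite free $X$, the map is an isomorphism of polynomial rings. Apply Lemma 2(3). ∎

By adjunction, $T_A(A\otimes X)$ is the coproduct of $A$ and $T(X)$ in $\mathcal D$. Lemma 3 therefore gives
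$$T_A(A\otimes X)\simeq A\otimes T(X),\qquad\text{naturally in }X\in D(\mathbb Z_p). \tag{3}$$
In particular, $T_A(P)$ is discrete for $P\in\mathrm{Fr}_A$, so its universal property identifies it naturally with $A\{P\}$. Passing to retracts, we see that $T_A$ sends finite projective $A$-modules to algebras that are projective as $A$-modules.

**Lemma 4.** *The $\infty$-category $\widehat{\mathcal D}_A$ is presentable. Its inclusion into $\mathcal D_A$ has a left adjoint, which is completion on underlying complexes. Consequently, the forgetful functor from $\widehat{\mathcal D}_A$ to complete $A$-complexes preserves limits and sifted colimits.*

*Proof.* By (F4), the complete objects are exactly the objects that are local for the set of maps
$$A\to T_A\big(A[1/f][-r]\big),\qquad f\in J,\ r\ge0. \tag{4}$$
By [HTT, 5.5.4.15], they form a presentable reflective subcategory, and each reflection map lies in the strongly saturated class generated by (4).

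We must show that $-\otimes_AA/J\colon\mathcal D_A\to\mathrm{DAlg}_{A/J}$ inverts the reflection maps. This functor preserves colimits by Lemma 3, so the maps it inverts form a strongly saturated class. It thus suffices to show that
$$A/J\to A/J\otimes_AT_A\big(A[1/f]\otimes X\big) \tag{5}$$
is an equivalence for all $f\in J$ and $X\in D(\mathbb Z_p)$.

Write $A[1/f]$ as the colimit of $A\xrightarrow{f}A\xrightarrow{f}\cdots$. By (3), the target of (5) is a sequential colimit of copies of the tame functor $A/J\otimes T(X)$. By Lemma 2, we may therefore assume that $X$ is finite free.

Then $C=T_A(A[1/f]\otimes X)$ is an ordinary $\delta$-ring, flat over $A$. As an $A$-algebra it is generated by the elements $\delta^iv$, where $v$ comes from $A[1/f]\otimes X$. Each such $v$ lies in $J^mC$ for all $m$.

We have $\delta(J^{m+1}C)\subset J^mC$ for all $m\ge0$. This follows by induction on $m$ from $p\in J$ and the identities
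$$\delta(ab)=(a^p+p\,\delta a)\,\delta b+b^p\,\delta a,\qquad \delta(a+b)\equiv\delta a+\delta b \pmod{ab}.$$
Hence every $\delta^iv$ lies in $JC$, so $A/J\to C/JC$ is surjective. It is injective because $C$ has an augmentation to $T_A(0)=A$. ∎

The functor $B\mapsto\bar B$ on $\widehat{\mathcal D}_A$ is accessible. It preserves limits because $\bar A$ is a perfect $A$-complex. The adjoint functor theorem now provides the left adjoint $L$.

Write $\widehat T_A$ for the completion of $T_A$. By Lemma 4, it is left adjoint to the forgetful functor $\widehat{\mathcal D}_A\to D(A)$.

## 5. Descent for free $\delta$-algebras

**Proposition 5.** *Let $M\to N$ be a map in $D(A)$ whose target and cofibre are finite projective modules in degree $0$. Then $T_A$ and $\widehat T_A$ satisfy descent along $M\to N$.*

*Proof.* Completion preserves limits, so it suffices to treat $T_A$, viewed as a functor to $D(\mathbb Z)$. The complex $M$ lies in $D(A)_{\ge-1}$. By (2), each $N^m$ is finite projective, so $T_A(N^m)$ is discrete. By Lemma 1, it is enough to show that the restriction of $T_A$ to $D(A)_{\ge-1}$ is a direct sum of excisive functors.

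For $P\in\mathrm{Fr}_A$, write $P^{\oplus\bullet}$ for the conerve of $P[-1]\to0$. There is a map, natural in $P$,
$$T_A(P[-1])\longrightarrow\mathrm{Tot}\,A\{P^{\oplus\bullet}\}.$$
It is an equivalence. Indeed, after choosing a basis of $P$, (3) identifies it with a descent map for the tame functor $A\otimes T(-)$. By $(*)$ we obtain a natural equivalence
$$T_A(P[-1])\simeq\bigoplus_kH_k(P),\qquad H_k(P)=\mathrm{Tot}\,A\{P^{\oplus\bullet}\}_k .$$

Cross effects commute with limits, so $H_k$ has degree $\le k$. By (F2), its sifted-colimit-preserving extension $\widetilde H_k$ to $D(A)_{\ge0}$ is $k$-excisive. The functors $X\mapsto T_A(X[-1])$ and $\bigoplus_k\widetilde H_k$ on $D(A)_{\ge0}$ preserve sifted colimits and agree on $\mathrm{Fr}_A$. They are therefore equivalent. ∎

The following elementary lemma ensures that the terms $\widehat T_A(N^m)$ are prisms.

**Lemma 6.** *Let $Q$ be a projective $A$-module. Then $\widehat Q$ and $\widehat Q\otimes_A\bar A$ are discrete. The latter has bounded $p$-power torsion if $\bar A$ does.*

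*Proof.* We may assume that $Q$ is free. Put $E=Q/IQ$. Then $\widehat Q\otimes_A\bar A$ is the derived $p$-completion $\widehat E$. Its homotopy lies in degrees $0$ and $1$, and $\pi_1\widehat E=\mathrm{Hom}(\mathbb Q_p/\mathbb Z_p,E)$. This group vanishes because $E$ embeds in a product of copies of the derived $p$-complete module $\bar A$. Thus $\widehat E$ is discrete.

Each $I^k/I^{k+1}$ is an invertible $\bar A$-module. Hence the $\widehat Q\otimes_AA/I^k$ form a tower of surjections of discrete modules, and their limit $\widehat Q$ is discrete.

Finally, suppose that $\bar A[p^\infty]=\bar A[p^c]$. Then $E[p^c]$ is derived $p$-complete, while $E/E[p^c]$ and its completion are $p$-torsion-free. So the $p$-power torsion of $\widehat E$ is $E[p^c]$. ∎

## 6. Proof of part (a)

Prisms over $(A,I)$ are exactly the objects $B\in\widehat{\mathcal D}_A$ for which $B$ and $\bar B$ are discrete [BS, Lemma 3.5]. For an ordinary $\bar A$-algebra $R$, adjunction therefore identifies $\mathrm{Pr}(R/A)$ with a full subcategory of $(\widehat{\mathcal D}_A)_{L(R)/}$. For finitely generated polynomial algebras $R$, this gives a tautological map, natural in $R$:
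$$c_R\colon L(R)\to\lim_{B\in\mathrm{Pr}(R/A)}B=\Delta_{R/A}.$$
It is adjoint to the structure map $R\to\Delta_{R/A}\otimes_A\bar A$, so it is the comparison map of [H]. We show that it is an equivalence for $R=\bar A[x_1,\dots,x_n]$.

**Step 1: $L(R)$ is free.** Let $M\to N$ be the derived $A$-linear dual of the reduction map $A^{\oplus n}\to\bar A^{\oplus n}$. Its target is $A^{\oplus n}$ and its cofibre is $(I^{-1})^{\oplus n}$. Since $\bar A$ is a perfect $A$-complex, we have
$$\mathrm{Map}_{D(A)}(M,B)\simeq(\Omega^\infty\bar B)^n\simeq\mathrm{Map}_{\mathrm{DAlg}_{\bar A}}(R,\bar B),$$
naturally in $B\in\widehat{\mathcal D}_A$. Hence $L(R)\simeq\widehat T_A(M)$.

**Step 2: the conerve computes $\Delta_{R/A}$.** Put $B^\bullet=\widehat T_A(N^\bullet)$. Since $\widehat T_A$ is a left adjoint, $B^m$ is the coproduct of $m+1$ copies of $B^0$ under $L(R)$.

Each $T_A(N^m)$ is a projective $A$-module. By Lemma 6, $B^m$ is a prism over $(A,I)$, and it is bounded if $A$ is. So $B^m$ lies in the full subcategory $\mathrm{Pr}(R/A)$, where it is still the $(m+1)$-fold coproduct of $B^0$.

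For $B\in\mathrm{Pr}(R/A)$, a morphism $B^0\to B$ is a choice of lifts to $B$ of the images of $x_1,\dots,x_n$ in $B/IB$. Such lifts exist. The simplicial set $\mathrm{Hom}(B^\bullet,B)$ is therefore the Čech nerve of a nonempty set, and so it is contractible. By Quillen's Theorem A [HTT, 4.1.3.1], the limit (1) exists and may be computed on $B^\bullet$. That is, $\Delta_{R/A}\simeq\mathrm{Tot}\,B^\bullet$.

**Step 3: conclusion.** Under these identifications, $c_R$ is the descent map
$$\widehat T_A(M)\to\mathrm{Tot}\,\widehat T_A(N^\bullet).$$
It is an equivalence by Proposition 5.

Animated $\bar A$-algebras are freely generated under sifted colimits by the finitely generated polynomial algebras. Both $L$ and $\Delta_{-/A}$ preserve sifted colimits. Hence $c$ extends uniquely to a natural equivalence on all animated $\bar A$-algebras. ∎

## 7. Proof of part (b)

Let $\mathcal F$ be the $\infty$-category of derived $A$-algebras with a decreasing $\mathbb N$-indexed filtration [R, §4.3]. Let $\mathcal F_I$ be the category of objects under the $I$-adic filtration $I^\star A$. Put $\mathcal F_I^\delta=\mathcal F_I\times_{\mathrm{DAlg}_A}\mathcal D_A$, where the fibre product is formed using $F^0$. The functor $B\mapsto\bar B$ factors as
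$$\widehat{\mathcal D}_A\xrightarrow{\ I^\star A\otimes_A-\ }\mathcal F_I^\delta\xrightarrow{\ \text{forget}\ }\mathcal F_I\xrightarrow{\ \mathrm{gr}^0\ }\mathrm{DAlg}_{\bar A}.$$

These are accessible functors between presentable $\infty$-categories. They preserve limits, as one checks on underlying complexes, using for the first that each $I^k$ is invertible. By definition, $\mathrm{Env}_I$ and $\mathrm{Free}^\delta_A$ are the left adjoints of the first two.

Hodge-filtered infinitesimal cohomology $F_H^\star\Pi_{-/A}$ is by definition the left adjoint of $\mathrm{gr}^0\colon\mathcal F\to\mathrm{DAlg}_A$ [An]. It sends $\bar A$ to $I^\star A$, as we check below. On undercategories it therefore induces the left adjoint of the third functor. Part (b) follows because left adjoints compose.

For the check, let $I\langle i\rangle$ be the filtered module that equals $I$ in filtration degrees $\le i$ and is zero above. Then
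$$F^k\,\mathrm{LSym}_A(I\langle1\rangle)=\bigoplus_{j\ge k}I^{\otimes_A j}=I^{\otimes_A k}\otimes_A\mathrm{Sym}_A(I).$$
Base change along the map $\mathrm{Sym}_A(I)\to A$ induced by $I\subset A$ gives the first formula below, and applying $\mathrm{gr}^0$ gives the second:
$$I^\star A\simeq A\otimes_{\mathrm{LSym}_A(I\langle0\rangle)}\mathrm{LSym}_A(I\langle1\rangle),\qquad \bar A\simeq A\otimes_{\mathrm{Sym}_A(I)}\mathrm{Sym}_A(0).$$
So for $C\in\mathcal F$, a map $I^\star A\to C$ is a lift of $I\to F^0C$ to $F^1C$. A map $\bar A\to\mathrm{gr}^0C$ is a nullhomotopy of $I\to\mathrm{gr}^0C$. These two spaces agree naturally, because $F^1C$ is the fibre of $F^0C\to\mathrm{gr}^0C$. ∎

## References

- [An] B. Antieau, *Filtrations and cohomology I: crystallization*, arXiv:2511.01567.
- [BL1] B. Bhatt and J. Lurie, *Absolute prismatic cohomology*, arXiv:2201.06120.
- [BL2] B. Bhatt and J. Lurie, *The prismatization of $p$-adic formal schemes*, arXiv:2201.06124.
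- [BM] L. Brantner and A. Mathew, *Deformation theory and partition Lie algebras*, arXiv:1904.07352.
- [BS] B. Bhatt and P. Scholze, *Prisms and prismatic cohomology*, Ann. of Math. 196 (2022), 1135–1275.
- [H] A. Holeman, *Derived $\delta$-rings and relative prismatic cohomology*, arXiv:2303.17447.
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170.
- [R] A. Raksit, *Hochschild homology and the derived de Rham complex revisited*, arXiv:2007.02576.
- [Sa] S. Sahai, *Derived algebras on formal stacks and prismatic gauges*, arXiv:2602.08942.
- [St] The Stacks Project Authors, *The Stacks Project*.
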